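\documentclass[prl,aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,times}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Sirr}{\langle S_{irr}\rangle}
\begin{document}

\title{The share of coherence in the irreversible work of interacting quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The irreversible work of a driven quantum system is the sum of a coherent and an incoherent part, but this identity does not fix the size of either. We prove a lower bound on the coherent part for every finite-range spin Hamiltonian, at every positive temperature, uniformly in the system size. If the local amplitudes of the drive have a small Gaussian spread, then with probability tending to one the coherence per site is bounded below by the gap between two quantum Fisher informations of the initial state. For weak cyclic processes, the coherent share of the irreversible work is at least the average of $1-\tanh(\beta\omega/2)/(\beta\omega/2)$ over the absorption spectrum. We show that this constant is optimal, and that without the spread the coherence can be logarithmic in the size at any driving speed. Finally, we identify the leading incoherent part with information about the drive, which obeys its own fluctuation theorem.
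\end{abstract}

\maketitle

{\bf Introduction -} A closed system that is driven in finite time lags behind equilibrium, and the irreversible work measures this lag \cite{reviews}. Francica, Goold and Plastina \cite{FGP} showed that it splits into the relative entropy of coherence of the final state \cite{BCP} and a population mismatch. The first term is also the growth of the diagonal entropy \cite{Polk}, and they found that it dominates the deviation from adiabaticity for slow driving. Related splittings are available for open systems \cite{open} and in other bases \cite{Scandi,Varizi21}, along with further fluctuation theorems \cite{Steimetz}.

Much less is known about the size of the coherent term in a large system. It has been computed for the solvable XY chain \cite{Varizi20} and studied numerically in short chains \cite{Rigol}. Coherence between the energy levels of identical free qubits is at most logarithmic in their number \cite{LJR}. The closest rigorous results for general interactions concern random pure product states at high effective temperature, which spread over exponentially many eigenstates \cite{Huang}. They do not apply to a driven Gibbs state, whose diagonal entropy is extensive from the start and where only the excess counts.

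In this letter we bound that excess, with no assumption of solvability, thermalization, high temperature or decay of correlations. This turns the identity of Ref.~\cite{FGP} into separate, optimal bounds on its two terms that survive the thermodynamic limit. The price is a small randomness in the drive, and we show that it cannot simply be dropped.

We consider $N$ spins of dimension $d$ on a subset of $\mathbb Z^\nu$, and set $\hbar=1$. The nominal protocol is $H_0(t)=\sum_l h_l(t)$, $0\le t\le\tau$, where $h_l(t)$ is piecewise continuous, acts within distance $\ell$ of site $l$, and has norm at most $J$. The initial Hamiltonian $H_i=H_0(0)$ has eigenvectors $\ket n$, and the initial state is $\rho_0=e^{-\beta H_i}/Z=\sum_np_n\ket n\bra n$, with $0<\beta<\infty$. The actual drive is
\begin{equation}
H_z(t)=H_0(t)+\eta f(t)\sum_j z_jK_j .
\end{equation}
Here $K_j$ is a Hermitian operator on site $j$ with $\|K_j\|\le1$, and $\int_0^\tau|f|\,dt\le1$; a kick $f=\delta(t)$ is allowed. The $z_j$ are independent standard Gaussian variables, and $\E$ denotes their average. For each $z$ the evolution $U_z(t)$ is unitary, and $\rho_\tau=U_z(\tau)\rho_0U_z(\tau)^\dagger$.

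The final Hamiltonian $H_f$ and its orthonormal eigenbasis $\{\ket m\}$ are arbitrary, but independent of $z$. With $q_z(m)=\bra m\rho_\tau\ket m$ and $\rho_B\propto e^{-\beta H_f}$, the splitting of Ref.~\cite{FGP} reads
\begin{equation}
\Sirr=C(\rho_\tau)+D(\Delta[\rho_\tau]\|\rho_B).\label{split}
\end{equation}
In this formula $\Sirr$ is $\beta$ times the irreversible work, $D$ is the relative entropy, $\Delta$ dephases in $\{\ket m\}$, and $C(\rho_\tau)=S(q_z)-S(\rho_0)$, with $S$ the Shannon or von Neumann entropy. All three terms refer to a single realization $z$.

{\bf Irreversible work and coherence -} For a Hermitian $G$ let $u_{nn'}=\ln(p_n/p_{n'})$ and
\begin{align}
\cB(G)&=\sum_{n,n'}(p_n-p_{n'})\,u_{nn'}|G_{nn'}|^2\nonumber\\
&=\beta\Tr\rho_0[G,[H_i,G]],\label{Bdef}\\
\cF(G)&=2\sum_{n,n'}\frac{(p_n-p_{n'})^2}{p_n+p_{n'}}|G_{nn'}|^2 .
\end{align}
These are the Bogoliubov--Kubo--Mori and the symmetric logarithmic derivative Fisher informations \cite{Hayashi}, whose relations to response and work are well known \cite{Hauke,work}. They obey $\cF(G)\le\cB(G)$ and $\cF(G)\le4\|G\|^2$. We put
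\begin{equation}
G_j(z)=\int_0^\tau f(t)\,U_z(t)^\dagger K_jU_z(t)\,dt,\quad G_j=G_j(0),
\end{equation}
and write $\cB$ and $\cF$ for the averages of $\cB(G_j)$ and $\cF(G_j)$ over the sites.

Our main result, proved below, is the following. {\it For every $\epsilon>0$ there is an $\eta_0>0$, depending only on $\epsilon,\beta,\tau,J,\ell,\nu$, such that for $0<\eta\le\eta_0$, every $N$ and every final basis,}
\begin{equation}
C(\rho_\tau)\ \ge\ \frac{\eta^2N}{2}\,(\cB-\cF-\epsilon).\label{main}
\end{equation}
{\it For a weak cyclic process, meaning $H_0(t)=H_i=H_f$, one also has}
\begin{equation}
\Big|\Sirr-\frac{\eta^2N}{2}\cB\Big|\le\frac{\epsilon\eta^2N}{2},\label{work}
\end{equation}
{\it and therefore, for $\cB>0$,}
\begin{equation}
C(\rho_\tau)\ \ge\ \Big(1-\frac{\cF}{\cB}\Big)\Sirr-\epsilon\eta^2N .\label{share}
\end{equation}
{\it These bounds hold for the averages over $z$. They also hold for each individual $z$ outside a set of probability $O(1/N)$, with a constant that does not depend on the basis.}

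To interpret them, let $\mu$ be the measure that puts the weight $(p_n+p_{n'})|(G_j)_{nn'}|^2/2N$ at $x=|u_{nn'}|/2$, for all $j,n,n'$. Thus $x=\beta\omega/2$ for a transition of frequency $\omega$. The total mass is at most one, and
\begin{equation}
\cB=4\int x\tanh x\,d\mu,\qquad \cF=4\int\tanh^2x\,d\mu .
\end{equation}
The share $1-\cF/\cB$ is therefore the mean of $1-\tanh(x)/x$, each frequency being weighted by the work absorbed there.

The share can also be bounded using the work alone, by a convexity argument of the Falk--Bruch type \cite{FB}. The function $\psi(v)=\sqrt v\,{\rm artanh}\sqrt v=\sum_{k\ge1}v^k/(2k-1)$ is increasing and convex, with $\psi(0)=0$. Jensen's inequality gives $\psi(\cF/4)\le\cB/4$, that is,
\begin{equation}
\frac{\cF}{\cB}\le\frac{\tanh x_*}{x_*}\le\frac4\cB,\qquad x_*\tanh x_*=\frac{\cB}{4}.\label{FB}
\end{equation}
So the coherence is extensive for small $\eta$ whenever $\cB$ stays away from zero as $N$ grows.

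Extensivity is not limited to weak processes. Since the basis in Eq.~(\ref{main}) is arbitrary, any unitary independent of $z$ may follow the drive, even a nonlocal or arbitrarily slow one. Moreover, take an initial kick whose angles are independent Gaussians, with arbitrary means and with standard deviations at least $\eta$. It factors into the kick $\exp(-i\eta\sum_jz_jK_j)$ and an independent second kick. Conditioning on the latter shows that Eq.~(\ref{main}) holds, with $G_j=K_j$, for such kicks of any strength.

We now prove Eqs.~(\ref{main}) and (\ref{work}). The starting point is a known fact: the mean coherence of an ensemble is at least its Holevo information minus the information gained by measuring in the given basis \cite{ensembles}. We need to separate these two quantities at order $N$ without any control of the eigenvectors. We do so for a whole family of weighted ensembles, which will give the statement about individual $z$. Below $\eta\le1$, and $c$ denotes constants independent of $N$, $j$, $z$, $\eta$ and the basis.

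{\it Step 1: locality.} We use the Lieb--Robinson bound in the following form \cite{LR}. An operator $A$ supported on a set $X$, evolved for a time $t$, is within $c|X|\|A\|e^{v|t|-r}$ of an operator supported within distance $r$ of $X$. The constants $c$ and $v$ depend only on $J,\ell,\nu$. They are unaffected by on-site terms, and hence by $z$.

Call $A$ {\it localized at} $j$ if $\|A\|\le c$ and, for all $k$ and $r$, it is within $c_k(1+r)^{-k}$ of an operator supported within distance $r$ of $j$. This property is preserved by products, adjoints, commutation with $H_i$, and evolution for times up to $\tau$. It is also preserved by $A\mapsto\int\hat k(s)e^{i\beta sH_i}Ae^{-i\beta sH_i}ds$ for a Schwartz function $\hat k$, as one sees by cutting the integral at $\beta|s|=r/4v$. A nested commutator of a fixed number of localized operators decays faster than any power of the diameter of the set of their centers. Indeed, it vanishes when the supports fall into two disjoint groups.

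Let $V_z=U_0(\tau)^\dagger U_z(\tau)$ and $\sigma_z=V_z\rho_0V_z^\dagger$. Then $q_z$ is the diagonal of $\sigma_z$ in a fixed basis. With $\partial_l=\partial/\partial z_l$, Duhamel's formula gives
\begin{equation}
\partial_lV_z=-i\eta V_zG_l(z),\label{duhamel}
\end{equation}
and $G_l(z)$ is localized at $l$. Put $a_{jl}=(1+|j-l|)^{-\nu-1}$ and $\zeta_j=\sum_la_{jl}|z_l|$. For $A$ localized at $j$, the derivative $\partial_l(V_z^\dagger AV_z)=i\eta[G_l(z),V_z^\dagger AV_z]$ has norm at most $c\eta a_{jl}$. The same holds for $\partial_lG_j(z)$. Integrating along the segment from $0$ to $z$, we get
\begin{equation}
\|V_z^\dagger AV_z-A\|\le c\eta\zeta_j,\quad\|G_j(z)-G_j\|\le c\eta\zeta_j.\label{cont}
\end{equation}
Note that $|z_j|\le\zeta_j$ and $\sum_j\zeta_j^3\le c\sum_j|z_j|^3$.

{\it Step 2: two informations.} Let $\phi(z)\ge0$ be bounded and locally Lipschitz, with $\E\phi^2=1$ and $\E|\nabla\phi|^2<\infty$. Set $\bar\sigma=\E\,\phi^2\sigma_z$ and $\bar q=\E\,\phi^2q_z$, and define
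\begin{align*}
\chi&=\E\Tr\phi^2\sigma_z\ln(\phi^2\sigma_z)-\Tr\bar\sigma\ln\bar\sigma,\\
I&=\sum_m\big[\E\,\phi^2q_z(m)\ln(\phi^2q_z(m))-\bar q(m)\ln\bar q(m)\big].
\end{align*}
For $\phi=1$ these are the Holevo information and the mutual information between $z$ and $m$. Since $S(\sigma_z)=S(\rho_0)$ and $S(\bar q)\ge S(\bar\sigma)$,
\begin{equation}
\E\,\phi^2C=\chi-I+S(\bar q)-S(\bar\sigma)\ge\chi-I.\label{gap}
\end{equation}

{\it Step 3: upper bound on $I$.} The Gaussian logarithmic Sobolev inequality \cite{Gross} states that $\E g^2\ln g^2-\E g^2\ln\E g^2\le2\E|\nabla g|^2$. Its use for bounding mutual information is known \cite{Aras}. We apply it to $g=\phi\sqrt{q_z(m)}$ and sum over $m$. The cross terms cancel because $\sum_mq_z(m)=1$, so
\begin{equation*}
I\le2\E|\nabla\phi|^2+\frac12\sum_j\E\,\phi^2\sum_m\frac{(\partial_jq_z(m))^2}{q_z(m)}.
\end{equation*}
The inner sum is a classical Fisher information. By Eq.~(\ref{duhamel}) and the Braunstein--Caves inequality \cite{BC}, it is at most $\eta^2\cF(G_j(z))$. As $\sqrt{\cF(\cdot)}$ is a seminorm bounded by $2\|\cdot\|$, Eq.~(\ref{cont}) yields
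\begin{equation}
I\le\frac{\eta^2N}2\cF+2\E|\nabla\phi|^2+c\eta^3\sum_j\E\,\phi^2\zeta_j.\label{Ibound}
\end{equation}

{\it Step 4: lower bound on $\chi$.} Number the sites, and let $\Omega^{(j)}=\E[\phi^2\sigma_z|z_1,\dots,z_j]$ and $\Omega_j=\E[\phi^2\sigma_z|z_j]$. Telescoping gives $\chi=\sum_j\E D(\Omega^{(j)}\|\Omega^{(j-1)})$, where $D(\Omega\|\sigma)=\Tr\Omega(\ln\Omega-\ln\sigma)$ also for unnormalized operators. We average both arguments over $z_1,\dots,z_{j-1}$ and use joint convexity:
\begin{equation}
\chi\ge\sum_jD_j,\qquad D_j=\E D(\Omega_j\|\bar\sigma).
\end{equation}

To estimate $D_j$ we use a variational bound in the spirit of Ref.~\cite{Kosaki}. For $\Omega\ge0$, $\sigma>0$ and any operators $Y_\lambda$,
\begin{multline}
D(\Omega\|\sigma)-\Tr(\Omega-\sigma)\\
\ge\int_0^1\!d\lambda\,(1-\lambda)\big[2{\rm Re}\Tr(\Omega-\sigma)Y_\lambda^\dagger\\
-\lambda\Tr\Omega Y_\lambda Y_\lambda^\dagger-(1-\lambda)\Tr\sigma Y_\lambda^\dagger Y_\lambda\big].\label{var}
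\end{multline}
To see this, let $\ket a$ and $\ket b$ run over the eigenvectors of $\Omega$ and $\sigma$, with eigenvalues $a$ and $b$. Taylor's formula for $a\ln a$ shows that the left side equals
\begin{equation*}
\int_0^1d\lambda\,(1-\lambda)\sum_{a,b}\frac{|\bra a(\Omega-\sigma)\ket b|^2}{\lambda a+(1-\lambda)b}.
\end{equation*}
Then $|\xi|^2/w\ge2{\rm Re}\,\xi y^*-w|y|^2$, with $y=\bra aY_\lambda\ket b$, gives Eq.~(\ref{var}).

Fix $L>0$ and a smooth even function $0\le\kappa\le1$ that equals one on $[-L,L]$ and vanishes outside $[-2L,2L]$. With $X=-i[G_j,\rho_0]$, define $Y=Y_{j,\lambda}$ by
\begin{equation*}
Y_{nn'}=\frac{\kappa(u_{nn'})X_{nn'}}{\lambda p_n+(1-\lambda)p_{n'}}=i\,k_\lambda(u_{nn'})(G_j)_{nn'},
\end{equation*}
where $k_\lambda(u)=\kappa(u)(e^u-1)/(\lambda e^u+1-\lambda)$. The functions $k_\lambda$ are smooth and compactly supported, uniformly in $\lambda\in[0,1]$. Writing $k_\lambda(u)=\int\hat k_\lambda(s)e^{-isu}ds$, we have $Y=i\int\hat k_\lambda(s)e^{i\beta sH_i}G_je^{-i\beta sH_i}ds$. Hence $Y$ is localized at $j$ at every temperature. From now on $c$ may depend on $L$.

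We apply Eq.~(\ref{var}) to $\Omega_j$ and $\bar\sigma$ with the test operator $\eta z_jY$, and average over $z_j$. Using $\E z_j=0$ and $\E z_j^2=1$, and writing $g(z)={\rm Re}\Tr\sigma_zY^\dagger$, we find
\begin{multline}
D_j\ge\int_0^1\!d\lambda\,(1-\lambda)\,\E\,\phi^2\big[2\eta z_jg-\eta^2\lambda z_j^2\Tr\sigma_zYY^\dagger\\
-\eta^2(1-\lambda)\Tr\sigma_zY^\dagger Y\big].\label{Dj}
\end{multline}
Since $Y_{nn}=0$ we have $g(0)=0$. Equations~(\ref{duhamel}) and (\ref{cont}) then give $|g|\le c\eta\zeta_j$ and $|\partial_jg-\eta\Tr XY^\dagger|\le c\eta^2\zeta_j$. Gaussian integration by parts, together with $4\eta|\phi g\,\partial_j\phi|\le2(\partial_j\phi)^2+2\eta^2\phi^2g^2$, leads to
\begin{multline*}
2\eta\,\E\,\phi^2z_jg\ge2\eta^2\Tr XY^\dagger-2\E(\partial_j\phi)^2\\
-c\eta^3\E\,\phi^2(1+\zeta_j^3).
\end{multline*}
In the other two terms of Eq.~(\ref{Dj}) we replace $\sigma_z$ by $\rho_0$, with an error of the same form as the last term here. We also write $z_j^2=1+(z_j^2-1)$. The resulting leading term is $\eta^2$ times
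\begin{equation*}
\int_0^1\!d\lambda\,(1-\lambda)\sum_{n,n'}\frac{[2\kappa(u_{nn'})-\kappa(u_{nn'})^2]\,|X_{nn'}|^2}{\lambda p_n+(1-\lambda)p_{n'}}.
\end{equation*}
The sum is symmetric under $\lambda\to1-\lambda$, so the weight $1-\lambda$ can be replaced by $1/2$. Integrating over $\lambda$, we obtain at least one half of the terms of $\cB(G_j)$ with $|u_{nn'}|\le L$. The omitted terms add up to at most
\begin{equation*}
\frac1L\sum_{n,n'}(p_n+p_{n'})u_{nn'}^2|(G_j)_{nn'}|^2\le\frac{2\beta^2\|[H_i,G_j]\|^2}{L}\le\frac{c_0}L,
\end{equation*}
with $c_0$ independent of $L$. Summing over $j$,
\begin{align}
\chi&\ge\frac{\eta^2N}2\Big(\cB-\frac{c_0}L\Big)-\E|\nabla\phi|^2-\E\,\phi^2R,\label{chibound}\\
R(z)&=\eta^2\sum_j\alpha_j(z_j^2-1)+c\eta^3\sum_j(1+|z_j|^3),\nonumber
\end{align}
where $\alpha_j=\int_0^1\lambda(1-\lambda)\Tr\rho_0YY^\dagger d\lambda\le c$. We enlarge $c$ so that $R$ also absorbs the last term of Eq.~(\ref{Ibound}).

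{\it Step 5: mean and probability.} Let $C_*$ be the right side of Eq.~(\ref{main}), and let $\delta=\epsilon\eta^2N/10$. Choose $L=5c_0/\epsilon$, and then $\eta_0$ so small that $\E R\le\delta$. Equations~(\ref{gap}), (\ref{Ibound}) and (\ref{chibound}) combine into
\begin{equation}
\E\,\phi^2(C+R)+3\,\E|\nabla\phi|^2\ge(C_*+4\delta)\,\E\phi^2 .\label{master}
\end{equation}
By homogeneity, $\phi$ no longer needs to be normalized. The choice $\phi=1$ proves Eq.~(\ref{main}) on average.

For individual $z$ we need a crude bound on $\nabla C$. For a unit vector $e$ let $G_e=\sum_je_jG_j(z)$. By Eq.~(\ref{Bdef}) and Step 1,
\begin{equation*}
\cF(G_e)\le\cB(G_e)\le c\sum_{j,l}a_{jl}|e_je_l|\le c.
\end{equation*}
Also $q_z(m)\ge\min_np_n\ge(de^{2\beta J})^{-N}$. The Cauchy--Schwarz and Braunstein--Caves inequalities thus give
\begin{equation*}
|e\cdot\nabla C|^2\le\eta^2\cF(G_e)\sum_mq_z(m)\ln^2q_z(m)\le c\eta^2N^2 .
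\end{equation*}
Hence $\Psi=C+R$ satisfies $\E|\nabla\Psi|^2\le c\eta^2N^2$.

Now take $\phi=1$ where $\Psi\le C_*+2\delta$, $\phi=0$ where $\Psi\ge C_*+3\delta$, and $\phi$ linear in $\Psi$ in between. Equation~(\ref{master}) implies $\delta\,\E\phi^2\le3\E|\nabla\Psi|^2/\delta^2$, so that
\begin{equation*}
{\rm Prob}(\Psi\le C_*+2\delta)\le\frac{c}{\epsilon^3\eta^4N}.
\end{equation*}
Since $R$ is a sum of independent terms, Chebyshev's inequality gives ${\rm Prob}(R>2\delta)\le c/\epsilon^2N$. Outside these two events $C>C_*$, which completes the proof of Eq.~(\ref{main}).

{\it Step 6: the work.} For a weak cyclic process, $\Sirr=\beta\sum_l\Tr\rho_0(U_z^\dagger h_lU_z-h_l)$, with $U_z=U_z(\tau)$. A derivative $\partial_{j_1}\cdots\partial_{j_k}$ of $U_z^\dagger h_lU_z$ is $(i\eta)^k$ times a sum of time-ordered integrals of nested commutators. Their entries are localized at $j_1,\dots,j_k,l$, uniformly in $z$. By Step 1, Taylor's formula takes the form
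\begin{equation*}
\Big|\Sirr-\frac{\eta^2}2\sum_{j,l}M_{jl}z_jz_l\Big|\le c\eta^3\sum_j|z_j|^3,
\end{equation*}
with $|M_{jl}|\le ca_{jl}$. Here we used $\Tr\rho_0[A,H_i]=0$ for all $A$, which removes the linear term. Together with Eq.~(\ref{duhamel}), it also gives $M_{jj}=\cB(G_j)$. The quadratic form has mean $\eta^2N\cB/2$ and variance at most $c\eta^4N$. After decreasing $\eta_0$, Chebyshev's inequality proves Eq.~(\ref{work}).

{\bf Physical examples -} Consider first a spin-$1/2$ Heisenberg magnet, $H_i=\sum_{j<l}J_{jl}\,\vec\sigma_j\cdot\vec\sigma_l$. The couplings have finite range and arbitrary signs, and the dimension is arbitrary. We kick it with $K_j=\sigma^x_j$. The commutator $[K_j,[H_i,K_j]]$ is $-4$ times the part of $H_i$ that anticommutes with $K_j$. Rotational invariance of $\rho_0$ then gives $\cB=16\beta|e|/3$, where $e$ is the thermal energy per site. By Eq.~(\ref{FB}), the coherent share is positive whenever $e\neq0$, and
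\begin{equation}
1-\frac{\cF}{\cB}\ge1-\frac{3}{4\beta|e|}.
\end{equation}
Thus coherence carries nearly all the irreversible work of a weakly kicked cold magnet, however large or frustrated it is. The limit $\eta\to0$ is taken here at fixed $\beta$. In the opposite order the population term dominates, as shown in Ref.~\cite{Varizi21}.

Our second example shows that the constant in Eqs.~(\ref{main}) and (\ref{share}) is optimal. Take $H=H_i=H_f=\frac\omega2\sum_j\sigma_j^z$ and a kick with $K_j=(\sigma^x_j+\sigma^z_j)/\sqrt2$. With $x=\beta\omega/2$ we have $\cB=2x\tanh x$ and $\cF=2\tanh^2x$. {\it For every $x>0$ and $\eta>0$ there are eigenbases of $H$, one for each $N$, such that}
\begin{equation}
\limsup_{N\to\infty}\frac{\E C}{N}\le\frac{\eta^2}2(\cB-\cF)+O(\eta^4).\label{opt}
\end{equation}
Any such basis becomes the unique eigenbasis after an arbitrarily small, generally nonlocal, change of $H_f$.

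The proof adapts measurement compression \cite{Winter} so that it respects the energy. After the kick, spin $j$ has Bloch vector
\begin{equation*}
-\frac{\tanh x}2\big(1-\cos2\eta z_j,\ -\sqrt2\sin2\eta z_j,\ 1+\cos2\eta z_j\big).
\end{equation*}
Let $\bar s$ be the entropy of the averaged spin state, and $s'$ that of its diagonal. The average has a nonzero first component, so $s'>\bar s$. Let $\chi_1=\bar s-S(\rho_0)/N$, and let $I_1$ be the information about $z_j$ gained by measuring $\sigma^y_j$. Expanding in $\eta$, one finds $\chi_1=\eta^2\cB/2+O(\eta^4)$ and $I_1=\eta^2\cF/2+O(\eta^4)$. It suffices to construct bases with $\E C\le N(\chi_1-I_1)+o(N)$.

We first build a measurement that commutes with $H$. Choose a uniformly random azimuth. Set aside about $\sqrt N$ spins, and measure half of them along this azimuth and half along the perpendicular one. This estimates the direction of the mean transverse magnetization. Then measure all other spins along the transverse axis perpendicular to the estimate, and keep only their outcomes $y=(y_j)$. The procedure is invariant under rotations about the field, so its POVM elements $E_y$ commute with $H$. By the law of large numbers, the measured axis tends to the $\sigma^y$ axis in probability. As the $z_j$ are independent,
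\begin{equation}
I(z:y)\ge\sum_jI(z_j:y_j)=NI_1-o(N).\label{Izy}
\end{equation}

Next let $\hat\sigma$ be $\bar\sigma=\E\sigma_z$ with the blocks between different energies removed, and fix $0<\gamma<(s'-\bar s)/3$. Let $\Pi$ project on the joint eigenvectors of $\hat\sigma$ and $H$ that meet two conditions: the eigenvalue of $\hat\sigma$ is at least $e^{-N(\bar s+\gamma)}$, and the energy level has degeneracy at least $e^{N(s'-\gamma)}$. Its rank $M$ is at most $e^{N(\bar s+\gamma)}$.

We have $\Tr\bar\sigma\Pi\to1$. The second condition holds with probability $1-o(1)$ by the law of large numbers. For the first, the typical subspace of the product state $\bar\sigma$ lies in an $H$-invariant subspace of dimension at most $(N+1)e^{N(\bar s+\gamma/2)}$. That subspace carries weight $1-o(1)$ of $\hat\sigma$, so the smaller eigenvalues have total weight $o(1)$.

Write $\Pi E_y\Pi=\sum_{a\in y}w_a\ket{u_a}\bra{u_a}$, with $w_a>0$ and unit energy eigenvectors $u_a$ in the range of $\Pi$. Draw $NM$ independent indices $a_k$ with probabilities $w_a/M$. For large $N$ each level involved has degeneracy at least $NM$. We can therefore choose orthonormal vectors $e_k$, each with the energy of $u_{a_k}$, and complete them to an eigenbasis. The operator
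\begin{equation*}
T=N^{-1/2}\sum_{k=1}^{NM}\ket{e_k}\bra{u_{a_k}}
\end{equation*}
commutes with $H$. Hence $T=W\sqrt A$, with $A=T^\dagger T$ and a unitary $W$ that commutes with $H$. Our eigenbasis is $\{W^\dagger\ket{e_k}\}$.

On average over the sample, $A$ equals $\Pi$ and $(A-\Pi)^2$ is at most $\Pi/N$. Consequently
\begin{equation*}
\|(W-T)\sqrt{\sigma_z}\|_2^2\le\Tr\sigma_z(1-A)^2
\end{equation*}
has mean at most $\Tr\bar\sigma(1-\Pi)+1/N=o(1)$, over $z$ and the sample. The populations in our basis are thus within mean $\ell_1$ distance $o(1)$ of $q'_z(k)=\bra{e_k}T\sigma_zT^\dagger\ket{e_k}$. This equals $\bra{u_{a_k}}\sigma_z\ket{u_{a_k}}/N$ for $k\le NM$, and zero otherwise. Fannes' inequality, in the form $|S(q)-S(q')|\le3N\|q-q'\|_1+1$ for at most $2^N$ outcomes, shows that the mean entropies differ by $o(N)$.

Put $Q_z(a)=w_a\bra{u_a}\sigma_z\ket{u_a}$ and $\bar Q=\E Q_z$. As $u_a$ is an energy eigenvector in the range of $\Pi$, we have $\bar Q(a)\ge w_ae^{-N(\bar s+\gamma)}$. The mean of $S(q'_z)$ is therefore
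\begin{multline*}
\E\sum_aQ_z(a)\ln\frac{Nw_a}{Q_z(a)}\\
\le\ln N+N(\bar s+\gamma)-\E\sum_aQ_z(a)\ln\frac{Q_z(a)}{\bar Q(a)}.
\end{multline*}
By the log-sum inequality, the last average can only decrease when the indices $a\in y$ are merged. Merging gives $\Tr E_y\Pi\sigma_z\Pi$. This is within mean $\ell_1$ distance $o(1)$ of $\Tr E_y\sigma_z$, because $\|\Pi\sigma_z\Pi-\sigma_z\|_1\le2\sqrt{\Tr\sigma_z(1-\Pi)}$. By Fannes' inequality and Eq.~(\ref{Izy}), that average is at least $NI_1-o(N)$. Some sample therefore achieves $\E C\le N(\chi_1-I_1+\gamma)+o(N)$. Letting $\gamma\to0$ slowly with $N$ proves Eq.~(\ref{opt}).

{\bf Non-adiabaticity -} The deviation from the adiabatic state $\rho_A$ is measured by $\mathcal A=D(\rho_\tau\|\rho_A)$ \cite{friction,FGP}. At fixed size, coherence gives its leading term for slow driving \cite{FGP}. We now show that this dominance is not uniform in $N$, even with interactions, so that Eq.~(\ref{share}) fails for general deterministic drives. The example extends the logarithmic bound of Ref.~\cite{LJR}.

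Let $H_{ex}$ be a Heisenberg Hamiltonian as above, let $\vec S$ be the total spin, and take
\begin{equation*}
H_0(t)=H_{ex}+\omega\big[S^z\cos(2\pi t/\tau)+S^x\sin(2\pi t/\tau)\big],
\end{equation*}
with $\omega>0$ and $\eta=0$. The process is cyclic and the spectrum is constant, so $\rho_A=\rho_B=\rho_0$. Passing to the rotating frame shows that $\rho_\tau$ is a global rotation of $\rho_0$. The field axis is tilted by an angle $\theta$ with
\begin{equation*}
\sin^2\frac\theta2=\frac{4\pi^2}{4\pi^2+\omega^2\tau^2}\sin^2\frac{\sqrt{4\pi^2+\omega^2\tau^2}}2 .
\end{equation*}
Thus $\mathcal A=\Sirr=\beta\omega|\Tr\rho_0S^z|(1-\cos\theta)$. Convexity of $\ln Z$ in $\omega$ gives
\begin{equation*}
\beta\omega|\Tr\rho_0S^z|\ge N\ln\cosh(\beta\omega/2)-2\beta\|H_{ex}\|.
\end{equation*}
For weak enough exchange, $\mathcal A$ is therefore extensive for all $\tau$ outside a discrete set.

On the other hand, $\rho_\tau$ is block diagonal in the spin multiplets of $H_{ex}$, each of dimension at most $N+1$. Take the eigenbasis adapted to these multiplets, which is the only one if the spectrum is non-degenerate. Dephasing adds at most $\ln(N+1)$ to the entropy of each block, so
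\begin{equation}
C(\rho_\tau)\le\ln(N+1),\qquad \lim_{N\to\infty}\frac{C(\rho_\tau)}{\mathcal A}=0,
\end{equation}
however slow the drive. Equation~(\ref{main}) shows that this behavior is fragile. For weak exchange, an arbitrarily small random kick along $\sigma^x$ at the start makes $C$ extensive, for every $\tau$.

{\bf Fluctuation relations -} The information $I$ of Step 2, with $\phi=1$, also refines Eq.~(\ref{split}) at the level of trajectories. With energy measurements before and after the drive, a trajectory is a triple $(z,n,m)$. Given $z$, it has probability $p_nP_z(m|n)$, where $P_z(m|n)=|\bra mU_z(\tau)\ket n|^2$. Let $\bar q=\E q_z$ and $b_m=\bra m\rho_B\ket m$. The stochastic entropy production $\ln(p_n/b_m)$ is the sum of
\begin{equation*}
s_1=\ln\frac{p_n}{q_z(m)},\quad s_2=\ln\frac{q_z(m)}{\bar q(m)},\quad s_3=\ln\frac{\bar q(m)}{b_m}.
\end{equation*}
Their means over all three labels are $\E C$, $I$ and $D(\bar q\|b)$. They satisfy
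\begin{equation}
\big\langle e^{-t_1s_1-t_2s_2-t_3s_3}\big\rangle=1,\qquad t_1,t_2,t_3\in\{0,1\}.\label{FT}
\end{equation}
Indeed, the mean of $e^{-s_1}$ at fixed $z$ and $m$ is $\sum_nP_z(m|n)=1$. The mean of $e^{-s_2}$ at fixed $m$ is $1$ by Bayes' rule, and $\langle e^{-s_3}\rangle=\sum_mb_m=1$. Averaging in this order proves Eq.~(\ref{FT}). The cases with $t_2=t_3$ are the three relations of Ref.~\cite{FGP}, averaged over $z$, while the relation for $s_2$ is of the type familiar from feedback control \cite{SU}.

For weak cyclic processes the third term is negligible. Monotonicity of the relative entropy and Eqs.~(\ref{work}) and (\ref{chibound}) give
\begin{equation*}
D(\bar q\|b)\le D(\bar\sigma\|\rho_0)=\E\Sirr-\chi\le\epsilon\eta^2N .
\end{equation*}
Hence, uniformly in $N$,
\begin{equation}
\E\Sirr=\E C+I+o(\eta^2)N .
\end{equation}
To leading order, the whole incoherent part is the information that the final populations hold about the drive. Equation~(\ref{Ibound}) limits it, and the rest of the irreversible work must appear as coherence.

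{\bf Conclusions -} We have bounded the coherent part of the irreversible work for arbitrary finite-range spin systems at positive temperature. Weak Gaussian disorder in the drive makes it extensive whenever $\cB$ stays away from zero. This is also a strict, extensive growth law for the diagonal entropy that requires no thermalization hypothesis. For weak cyclic processes the coherent share is at least $1-\cF/\cB$, and this value is attained.

The bound on the share holds to leading order in the amplitude, and we have not optimized $\eta_0$. The eigenbases that attain it exploit a large degeneracy. Whether the share tends to one for generic local Hamiltonians with non-degenerate spectrum remains open.

\end{document}
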